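# A short proof of the variation-norm Carleson theorem along the primes, in the sharp range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fragkos, Krause, Miheisi and Sun proved that for $r>2$ the $r$-variational Carleson operator along the primes is bounded on $\ell^p(\mathbb Z)$ for $p$ in an interval around $2$ that exhausts $(1,\infty)$ as $r\to\infty$. We give a short proof. Their analysis of the major arcs is replaced by one inequality for a single function on the circle, which follows from a crude fourth-moment bound for Farey fractions. One further lemma gives the optimal range $r'<p<\infty$.

## 1. Introduction

Write $e(t)=e^{2\pi it}$ and $r'=r/(r-1)$, and let $\Lambda$ be the von Mangoldt function. For $f:\mathbb Z\to\mathbb C$ put
$$\mathcal Pf(x,\lambda)=\sum_{n\ne0}f(x-n)\,\Lambda(|n|)\,\frac{e(\lambda n)}n .$$
For a function $F$ on an interval $J$ let
$$v_r(F;J)=\sup_{\lambda_0<\dots<\lambda_k\text{ in }J}\Big(\sum_{i=1}^k|F(\lambda_i)-F(\lambda_{i-1})|^r\Big)^{1/r},\qquad \|F\|_{r,J}=\sup_J|F|+v_r(F;J).$$
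For $1$-periodic $F$ put $\|F\|_{V^r}=\|F\|_{r,[0,1]}$. With the usual convention at $r=\infty$, the norm $\|F\|_{V^\infty}$ is comparable to $\sup|F|$.

### Previous results

Cladek, Henriot, Krause, Łaba and Pramanik [4] bounded $\sup_\lambda|\mathcal Pf|$ on $\ell^p$, $3/2<p<4$, with $\lambda$ restricted to certain thin sets.

Fragkos, Krause, Miheisi and Sun [7, Theorem 1.3] proved that for each $r>2$ the $r$-variation of $\mathcal Pf$ in $\lambda$ is bounded on $\ell^p$ for $\mathbf c(r)<p<\mathbf C(r)$, where
$$r'<\mathbf c(r)<2<\mathbf C(r),\qquad \lim_{r\to\infty}\mathbf c(r)=1,\qquad \lim_{r\to\infty}\mathbf C(r)=\infty .$$
They also bounded the unrestricted supremum for $1<p<\infty$ [7, Theorem 1.4]. I know of no other proof of these results. The sequel [6], on the bilinear Hilbert transform, follows the same arithmetic scheme.

### What is new

**Theorem 1.** *If $2<r<\infty$ and $r'<p<\infty$, then*
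$$\Big(\sum_{x\in\mathbb Z}\|\mathcal Pf(x,\cdot)\|_{V^r}^p\Big)^{1/p}\le C_{p,r}\|f\|_{\ell^p}.$$

Sections 2–5 prove this for $r'<p<r$. That already gives [7, Theorem 1.3], with the explicit values $\mathbf c(r)=1+2/r$ and $\mathbf C(r)=r$. Taking $r$ large gives [7, Theorem 1.4]. Section 6, which is not needed for either result, adds the exponents $p\ge r$.

The range of $p$ is optimal. As noted in [7], $f=\delta_0$ excludes $p\le r'$, because $\sum_n\Lambda(n)^{r'}/n=\infty$. For $f=1_{[-N,-1]}$ the function $\mathcal Pf(0,\cdot)$ has mean zero and $\mathcal Pf(0,0)\sim\log N$, which excludes $p=\infty$.

The main difficulty in [7] is to gain a power of $Q$ for the major arcs with denominators of size $Q$. That proof splits the denominators into blocks and transfers each block to a cyclic group. It then proves an inverse theorem, runs an energy decrement, and estimates the resulting structured atoms by a Chinese-remainder computation. It also needs a separate variational estimate, and a $U^3$ bound for the major-arc weights to handle intermediate scales.

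All of these steps are replaced here by Proposition 8. The idea is as follows. The major-arc piece is a sum of about $Q^2$ translates $F(\lambda+a/q)$ of the ordinary Carleson function, with coefficients of size about $1/Q$. Shifting $x$ by $h$ essentially multiplies these translates by $e(ha/q)$, and we average over $h$ in $L^r$. The trivial $L^r$ bound for exponential sums with $Q^2$ frequencies loses only $Q^\varepsilon$ overall. So any power saving over that bound is enough, and a short counting argument supplies one.

### Quoted results

We use two substantial earlier theorems. Both are also used as black boxes in [7].

**Theorem A** (Oberlin, Seeger, Tao, Thiele, Wright [12, Theorem 1.2]). *Let $2<s<\infty$ and $s'<p<\infty$. For a Schwartz function $\Phi$ on $\mathbb R$, the $s$-variation in $\lambda\in\mathbb R$ of $\int_{-\infty}^\lambda\widehat\Phi(\xi)e(t\xi)\,d\xi$ has $L^p(dt)$ norm at most $C_{p,s}\|\Phi\|_{L^p}$.*

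Throughout, $Q\in\{1,2,4,\dots\}$. With $\mu$ and $\phi$ the Möbius and Euler functions, put
$$w_Q(n)=\sum_{Q/2<q\le Q}\frac{\mu(q)}{\phi(q)}c_q(n),\qquad c_q(n)=\sum_{\substack{a\bmod q\\(a,q)=1}}e(an/q).$$
The function $w_Q$ is even, and its Fourier coefficients have absolute sum at most $Q$. For finitely supported $g$ put
$$\widehat g(\xi)=\sum_ng(n)e(-n\xi),\qquad \Delta_hg(n)=g(n)\overline{g(n+h)},\qquad \|g\|_{U^3}^8=\sum_h\|\widehat{\Delta_hg}\|_{L^4[0,1]}^4 .$$
This is the unnormalized Gowers norm, so $\|1_{[1,N]}\|_{U^3}\approx N^{1/2}$.

**Theorem B** (Fornal, Fragkos, Krause, Lacey, Mousavi, Sun [5, Proposition 3.1], building on Leng [9]). *For $N\ge2$ let*
$$M(N)=\exp\big((\log N)^{1/10}\big),\qquad E_N=\Big(\Lambda-\sum_{Q\le M(N)}w_Q\Big)1_{[1,N]}.$$
*Then $\|E_N\|_{U^3}\le C_AN^{1/2}(\log N)^{-A}$ for every $A>0$.*

As in [7], Theorem B serves only to discard the error term. It plays no part in the major-arc estimate.

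The other tools are textbook ones:

- the Riesz–Thorin theorem for mixed norms [1];
- the divisor bound $\tau(n)\lesssim n^\varepsilon$, and the bounds $\phi(n)\gtrsim n^{1-\varepsilon}$ and $\sum_{q\le M}1/\phi(q)\lesssim\log 2M$;
- the large sieve [10]: if the points $\xi$ are $\delta$-separated modulo $1$, then
$$\sum_{h=1}^H\Big|\sum_\xi b_\xi e(h\xi)\Big|^2\le(H+\delta^{-1})\sum_\xi|b_\xi|^2. \tag{1}$$

Section 3 follows the reduction in [5, 7], and the use of Möbius inversion in (9) comes from [7].

**Conventions.** The number $\varepsilon>0$ is arbitrary. Implied constants may depend on the exponents, on $\varepsilon$ and on $A$, but on nothing else. We take $f$ finitely supported. The general case follows by Fatou's lemma, since $\Lambda(|n|)/n\in\ell^{p'}$.

## 2. Preliminaries

For $g:\mathbb Z\to\mathbb C$ put
$$T_gf(x,\lambda)=\sum_nf(x-n)g(n)e(\lambda n),$$
which is a trigonometric polynomial in $\lambda$. For $1\le p<\infty$ and $2\le r\le\infty$, let $[g]_{p,r}$ be the best constant in
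$$\big\|\,\|T_gf(x,\cdot)\|_{V^r}\big\|_{\ell^p_x}\le[g]_{p,r}\|f\|_{\ell^p}.$$
This quantity is countably subadditive in $g$, nonincreasing in $r$, and unchanged by reflecting $g$. We record four standard facts.

*Interpolation.* If $(\frac1p,\frac1r)=t(\frac1{p_0},\frac1{r_0})+(1-t)(\frac1{p_1},\frac1{r_1})$ with $0<t<1$, then
$$[g]_{p,r}\lesssim[g]_{p_0,r_0}^t[g]_{p_1,r_1}^{1-t}. \tag{2}$$
Indeed, once points $\lambda_0(x)\le\dots\le\lambda_k(x)$ are fixed, the increments of $T_gf(x,\cdot)$ define a linear map $\ell^p\to\ell^p(\ell^r)$, to which Riesz–Thorin applies. The supremum is linearized in the same way.

*Cutoffs.* Multiplying $g$ by a character translates $\lambda$, so it changes $[g]_{p,r}$ by a factor of at most $2$. The $L^1$ bound for the Dirichlet kernel therefore gives, for every nonempty finite interval $I\subset\mathbb Z$,
$$[g1_I]_{p,r}\lesssim\log(2|I|)\,[g]_{p,r}. \tag{3}$$

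*A crude bound.* Since $\|e(n\,\cdot)\|_{V^2}\lesssim(1+|n|)^{1/2}$,
$$[g]_{p,r}\lesssim\sum_n(1+|n|)^{1/2}|g(n)|. \tag{4}$$

*The $L^2$ norm in $\lambda$.* By Parseval's identity and Minkowski's inequality in $\ell^{p/2}$,
$$\big\|\,\|T_gf(x,\cdot)\|_{L^2[0,1]}\big\|_{\ell^p_x}\le\|g\|_{\ell^2}\|f\|_{\ell^p}\qquad(p\ge2). \tag{5}$$

For an integer $H\ge1$, let $\mathcal J_H$ consist of the intervals $[\frac{j-1}H,\frac jH]$, $1\le j\le H$.

**Lemma 2.** *Let $F$ be a trigonometric polynomial and $2\le r<\infty$.*

(a) $\|F\|_{V^r}^r\lesssim\sum_{J\in\mathcal J_H}\|F\|_{r,J}^r$.

(b) *If $\mathcal J$ is a family of intervals of length $1/H$ whose interiors are disjoint modulo $1$, then*
$$\Big(\sum_{J\in\mathcal J}\|F\|_{r,J}^r\Big)^{1/r}\lesssim\|F\|_{V^r}+H^{1/2}\|F\|_{L^2}.$$

*Proof.* (a) The increments inside one $J$ contribute at most $v_r(F;J)^r$. An increment from $J$ to a different interval $J'$ is at most $\sup_J|F|+\sup_{J'}|F|$, and each interval occurs in at most two such increments.

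(b) We have $\|F\|_{r,J}\le\min_J|F|+2v_r(F;J)$. Moreover $\sum_J\min_J|F|^2\le H\|F\|_{L^2}^2$, and $\sum_Jv_r(F;J)^r\le v_r(F;[0,2])^r\lesssim\|F\|_{V^r}^r$. ∎

For real $L\ge0$ let $K_L(n)=1/n$ if $|n|>L$, and $K_L(n)=0$ otherwise.

**Lemma 3.** *If $2<s\le\infty$ and $s'<p<\infty$, then $[K_L]_{p,s}\lesssim\log(2+L)$.*

*Proof.* By monotonicity in $s$ and by (3), we may assume $s<\infty$ and $L=0$. For $t\in\mathbb R$ and $0\le\lambda\le1$ put
$$S(t,\lambda)=\int_0^\lambda\widehat f(\xi)e(t\xi)\,d\xi,\qquad W(t)=v_s(S(t,\cdot);[0,1]).$$
The function $T_{K_0}f(x,\cdot)$ has mean zero and derivative $2\pi i\big(\widehat f(\lambda)e(x\lambda)-f(x)\big)$. So its $V^s$ norm is $\lesssim W(x)+|f(x)|$.

Fix a Schwartz function $\psi$ with $\widehat\psi=1$ on $[0,1]$. Theorem A, applied to $\Phi=\sum_nf(n)\psi(\cdot-n)$, gives $\|W\|_{L^p(\mathbb R)}\lesssim\|f\|_{\ell^p}$. Since $S(\cdot,\lambda)=\psi*S(\cdot,\lambda)$, we have $W(x)^p\lesssim\int|\psi(x-t)|W(t)^p\,dt$. Now sum over $x\in\mathbb Z$. ∎

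## 3. Reduction to the major arcs

Let $L_Q$ be the least element of $\{1,2,4,\dots\}$ with $M(2L_Q)\ge Q$. Then $L_Q\approx\exp((\log Q)^{10})$. So $L_Q$ grows faster than any power of $Q$, while $\log(2+L_Q)\lesssim Q^\varepsilon$.

If $N\in\{2,4,8,\dots\}$ and $N/2<|n|\le N$, then $Q\le M(N)$ exactly when $|n|>L_Q$. Since also $\Lambda(1)=0$, for $n\neq0$ we have
$$\frac{\Lambda(|n|)}n=\sum_Qw_Q(n)K_{L_Q}(n)+\sum_{N=2,4,8,\dots}g_N(n),\qquad g_N(n)=\frac{E_N(|n|)}n1_{N/2<|n|\le N}. \tag{6}$$

**Lemma 4.** *If $g$ is supported in $[1,N]$, then*
$$[g]_{p,\infty}\lesssim N^{1/2}\|g\|_{\ell^2}\ \ (p\ge1),\qquad [g]_{p,2}\lesssim N^{1/2}\|g\|_{\ell^2}\ \ (p\ge2),\qquad [g]_{4,\infty}\lesssim N^{1/2}\|g\|_{U^3}.$$

*Proof.* The first bound follows from $[g]_{p,\infty}\lesssim\|g\|_{\ell^1}$.

Let $P$ be a trigonometric polynomial of degree at most $N$. For $J\in\mathcal J_N$ we have $\|P\|_{2,J}^2\lesssim N\int_J|P|^2+N^{-1}\int_J|P'|^2$. Lemma 2(a) gives $\|P\|_{V^2}\lesssim N^{1/2}\|P\|_{L^2}$, and (5) gives the second bound.

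For the third, expanding the square gives
$$\sup_\lambda|T_gf(x,\lambda)|^2\le\sum_{|h|<N}|(\Delta_hg*\Delta_{-h}f)(x)|.$$
Put $P_h=\widehat{\Delta_hg}$. Taking $\ell^2_x$ norms and using $\|\Delta_{-h}f\|_{\ell^2}\le\|f\|_{\ell^4}^2$, we get $[g]_{4,\infty}^2\lesssim\sum_{|h|<N}\|P_h\|_{L^\infty}$. The polynomial $P_h^2$ has fewer than $2N$ terms, so Cauchy–Schwarz gives $\|P_h\|_{L^\infty}\le(2N)^{1/4}\|P_h\|_{L^4}$. By Hölder's inequality in $h$, the sum is at most $2N\|g\|_{U^3}^2$. ∎

**Lemma 5.** *If $2<r<\infty$ and $r'<p<\infty$, then $\sum_{N=2,4,8,\dots}[g_N]_{p,r}<\infty$.*

*Proof.* We have $\Lambda\le\log N$ on $[1,N]$ and $M(N)^2\lesssim N$. So (1) gives
$$\|E_N\|_{\ell^2}^2\lesssim N\log^2N+N\sum_{q\le M(N)}\frac1{\phi(q)}\lesssim N\log^2N.$$

The points $(1/p,1/r)$ in question form an open set $\Omega$. It lies in the convex hull of the segments $(0,1]\times\{0\}$ and $(0,\frac12]\times\{\frac12\}$. By (2) and the first two bounds of Lemma 4, $[E_N]_{p,r}\lesssim N\log N$ on $\Omega$.

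By the third bound and Theorem B, $[E_N]_{4,\infty}\lesssim N(\log N)^{-A}$ for every $A$. Each point of $\Omega$ lies strictly between $(\frac14,0)$ and another point of $\Omega$. A second use of (2), with $A$ large, gives $[E_N]_{p,r}\lesssim N(\log N)^{-3}$ on $\Omega$.

By partial summation, $n^{-1}1_{(N/2,N]}(n)$ is a positive combination of indicators of subintervals of $[1,N]$, with total weight at most $2/N$. So (3) and reflection give $[g_N]_{p,r}\lesssim(\log N)^{-2}$, which is summable over dyadic $N$. ∎

By (6) and Lemma 5, Theorem 1 holds for a pair $(p,r)$ as soon as
$$[w_QK_{L_Q}]_{p,r}\lesssim Q^{-c}\quad\text{for some }c=c(p,r)>0. \tag{7}$$
Expanding $w_Q$ in characters gives $[w_QK_{L_Q}]_{p,r}\le2Q[K_{L_Q}]_{p,r}<\infty$. So it suffices to prove (7) for large $Q$.

## 4. The key inequality

Let $\Gamma\subset\mathbb Q/\mathbb Z$ be the set of fractions with denominator at most $Q$. It is $Q^{-2}$-separated and has at most $Q^2$ elements. We can write
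$$w_Q(n)=\sum_{\theta\in\Gamma}\alpha_\theta e(n\theta),\qquad|\alpha_\theta|\lesssim Q^{\varepsilon-1}.$$
In this section and the next, $H=Q^4$, and $\mathbb E_h$ is the average over $h\in\{1,\dots,H\}$.

The first lemma is a weak form of the principle that rationals with small denominators satisfy few additive relations; compare [2, 8]. All that matters is that $7/8<1$.

**Lemma 6.** *For $2\le r\le4$ and $a\in\mathbb C^\Gamma$,*
$$\Big(\mathbb E_h\Big|\sum_{\theta\in\Gamma}a_\theta e(h\theta)\Big|^r\Big)^{1/r}\lesssim Q^{\frac78(1-\frac2r)}\|a\|_{\ell^2}.$$

*Proof.* The case $r=2$ is (1), so by Hölder's inequality it suffices to treat $r=4$. Let $\|a\|_{\ell^2}=1$ and write
$$\Big|\sum_\theta a_\theta e(h\theta)\Big|^2=\sum_\xi b_\xi e(h\xi),\qquad b_\xi=\sum_{\theta-\theta'=\xi}a_\theta\overline{a_{\theta'}}.$$
The fractions $\xi$ have denominators at most $Q^2$, so they are $Q^{-4}$-separated. By (1), it suffices to show that $\sum_\xi|b_\xi|^2\lesssim Q^{7/4}$.

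Since $|b_\xi|\le1$, the $\xi$ with reduced denominator $m\le Q^{3/4}$ contribute at most $Q^{3/2}$.

Now let $m>Q^{3/4}$, and suppose that $\xi=\theta-\theta'$, where $\theta,\theta'$ have denominators $q,q'$. Then $m\mid qq'$, so $m\le(m,q)(m,q')$. Thus $q$ or $q'$ is a multiple of some divisor $d\ge\sqrt m$ of $m$. At most $Q^2/d$ elements of $\Gamma$ have denominator divisible by $d$, and each of $\theta,\theta'$ determines the other. So the number of representations of $\xi$ is at most
$$2\tau(m)Q^2m^{-1/2}\lesssim Q^2m^{-1/3}\le Q^{7/4}.$$
By Cauchy–Schwarz, these $\xi$ contribute $\lesssim Q^{7/4}\sum_{\theta,\theta'}|a_\theta|^2|a_{\theta'}|^2=Q^{7/4}$. ∎

The second lemma is Kolmogorov's chaining argument. Its use in multi-frequency problems goes back to Bourgain [3]; see also [11] and [7, §4].

**Lemma 7.** *Let $1\le s<r<\infty$. Let $R_1,\dots,R_H$ be linear functionals on $\mathbb C^\Gamma$ with $(\mathbb E_h|R_ha|^r)^{1/r}\le B\|a\|_{\ell^s}$ for all $a$. Then for every curve $a(\lambda)=(a_\theta(\lambda))_{\theta\in\Gamma}$ on a compact interval $J$,*
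$$\big(\mathbb E_h\|R_ha(\cdot)\|_{r,J}^r\big)^{1/r}\lesssim B\Big(\sum_\theta\|a_\theta\|_{s,J}^s\Big)^{1/s}.$$

*Proof.* Normalize so that $B=1$ and $\sum_\theta\|a_\theta\|_{s,J}^s=\frac12$. The hypothesis controls the value at any one point. So it suffices to bound the $r$-variation over an arbitrary finite set $X\subset J$.

Put $\omega(\lambda)=\sum_\theta v_s(a_\theta;J\cap(-\infty,\lambda])^s$. This function is nondecreasing, takes values in $[0,1)$, and satisfies
$$\|a(\lambda')-a(\lambda)\|_{\ell^s}^s\le\omega(\lambda')-\omega(\lambda)\qquad(\lambda<\lambda').$$
For $k\ge0$, split $X$ into at most $2^k$ blocks of consecutive points according to the value of $\lfloor2^k\omega\rfloor$. Let $a^k(\lambda)$ be the value of $a$ at the first point of the block containing $\lambda$. Then $a^0$ is constant, and $a^k=a$ on $X$ for large $k$.

The difference $a^{k+1}-a^k$ is constant on each block of level $k+1$, and its values have $\ell^s$ norm at most $2^{-k/s}$. A step function with successive values $z_1,z_2,\dots$ has $r$-variation at most $2(\sum_i|z_i|^r)^{1/r}$. Hence
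$$\Big(\mathbb E_h\,v_r\big(R_h(a^{k+1}-a^k);X\big)^r\Big)^{1/r}\le2\cdot2^{(k+1)/r}\,2^{-k/s}.$$
This is summable in $k$ because $s<r$. ∎

**Proposition 8.** *Let $2<r\le4$. There are $s\in(2,r)$ and $c>0$, depending only on $r$, such that the following holds. For every trigonometric polynomial $F$, the functions*
$$G_h(\lambda)=\sum_{\theta\in\Gamma}\alpha_\theta\,e(h(\lambda+\theta))\,F(\lambda+\theta)$$
*satisfy*
$$\big(\mathbb E_h\|G_h\|_{V^r}^r\big)^{1/r}\lesssim Q^{-c}\big(\|F\|_{V^s}+H^{1/2}\|F\|_{L^2}\big).$$

*Proof.* Let $2<s<r$, and normalize so that $\|F\|_{V^s}+H^{1/2}\|F\|_{L^2}=1$. For $J\in\mathcal J_H$ put
$$S_J=\sum_{\theta\in\Gamma}\|F\|_{s,J+\theta}^s .$$
The intervals $J+\theta$ have disjoint interiors modulo $1$ when $J$ is fixed and $\theta$ varies. The same is true when $\theta$ is fixed and $J$ varies. So Lemma 2(b) gives
$$\max_JS_J\lesssim1,\qquad\sum_JS_J\lesssim Q^2.$$

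Put $R_ha=\sum_\theta\alpha_\theta a_\theta e(h\theta)$. By Lemma 6 and the inequality $\|a\|_{\ell^2}\le Q^{1-2/s}\|a\|_{\ell^s}$, the hypothesis of Lemma 7 holds with
$$B\lesssim Q^{\varepsilon-1}\,Q^{\frac78(1-\frac2r)}\,Q^{1-\frac2s}.$$
Take $a_\theta(\lambda)=F(\lambda+\theta)$, so that $G_h(\lambda)=e(h\lambda)R_ha(\lambda)$. The norm $\|\cdot\|_{r,J}$ is submultiplicative, and $\|e(h\,\cdot)\|_{r,J}\le1+2\pi$ for $h\le H$. Lemmas 2(a) and 7 now give
$$\mathbb E_h\|G_h\|_{V^r}^r\lesssim\sum_{J\in\mathcal J_H}\mathbb E_h\|R_ha(\cdot)\|_{r,J}^r\lesssim B^r\sum_JS_J^{r/s}\lesssim B^rQ^2.$$
Finally,
$$BQ^{2/r}\lesssim Q^{\varepsilon+(1-\frac2s)-\frac18(1-\frac2r)}.$$
The exponent is negative when $s$ is close to $2$ and $\varepsilon$ is small. ∎

## 5. Proof of Theorem 1 for $r'<p<r$

We prove (7). Write $L=L_Q$ and $K=K_L$, and assume that $Q$ is so large that $L\ge Q^{12}$.

**Step 1: a power saving on $\ell^2$.** Let $2<r_0\le4$, and put $F_x=T_Kf(x,\cdot)$. For $1\le h\le H$ consider the kernel $k_h(n)=w_Q(n)K(n-h)$. Substituting $n=m+h$ gives
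$$T_{k_h}f(x+h,\lambda)=\sum_mf(x-m)K(m)\,w_Q(m+h)\,e(\lambda(m+h))=\sum_{\theta\in\Gamma}\alpha_\theta e(h(\lambda+\theta))F_x(\lambda+\theta).$$
Apply Proposition 8, with exponent $r_0$, to each $F_x$. By Hölder's inequality in $h$, (5) and Lemma 3,
$$\mathbb E_h\sum_x\|T_{k_h}f(x+h,\cdot)\|_{V^{r_0}}^2\lesssim Q^{-2c}\big([K]_{2,s}^2+H\|K\|_{\ell^2}^2\big)\|f\|_{\ell^2}^2\lesssim Q^{-c}\|f\|_{\ell^2}^2 .$$
Here we used $\|K\|_{\ell^2}^2\lesssim1/L$ and $\log(2+L)\lesssim Q^\varepsilon$. So for each $f$ there is some $h$ with
$$\sum_x\|T_{k_h}f(x,\cdot)\|_{V^{r_0}}^2\lesssim Q^{-c}\|f\|_{\ell^2}^2.$$

It remains to compare $k_h$ with $w_QK$. The difference $K(n)-K(n-h)$ vanishes for $|n|\le L-H$, is $O(1/L)$ for $L-H<|n|\le L+H$, and is $O(H/n^2)$ for $|n|>L+H$. Since $|w_Q|\le Q$, (4) gives
$$[w_QK-k_h]_{2,r_0}\lesssim QHL^{-1/2}\le Q^{-1},$$
uniformly in $h$. Therefore
$$[w_QK]_{2,r_0}\lesssim Q^{-c_0}\quad\text{for some }c_0=c_0(r_0)>0. \tag{8}$$
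By monotonicity, (8) holds for every $r_0>2$.

**Step 2: the supremum on $\ell^p$.** The identity $c_q(n)=\sum_{d\mid q}\mu(q/d)\,d\,1_{d\mid n}$ gives
$$w_QK=\sum_{d\le Q}\beta_dK^{(d)},\qquad K^{(d)}(n)=d\,1_{d\mid n}K(n),\qquad|\beta_d|\le\sum_{\substack{Q/2<q\le Q\\ d\mid q}}\frac1{\phi(q)}\lesssim\frac{Q^\varepsilon}d. \tag{9}$$
For $0\le j<d$ put $f_j(y)=f(dy+j)$. Then
$$T_{K^{(d)}}f(dy+j,\lambda)=T_{K_{L/d}}f_j(y,d\lambda). \tag{10}$$
The dilation $\lambda\mapsto d\lambda$ does not affect the supremum. So Lemma 3 gives $[K^{(d)}]_{p_1,\infty}\lesssim\log(2+L)$ for $1<p_1<\infty$. Summing over $d$, we get
$$[w_QK]_{p_1,\infty}\lesssim Q^\varepsilon\qquad(1<p_1<\infty). \tag{11}$$

**Step 3: interpolation in both exponents.** The condition $r'<p<r$ says that $|\frac1p-\frac12|<\frac12-\frac1r$. Choose $r_0\in(2,r)$ so close to $2$ that $t=r_0/r$ satisfies $|\frac1p-\frac12|<\frac{1-t}2$. Then there is $p_1\in(1,\infty)$ with
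$$\Big(\frac1p,\frac1r\Big)=t\Big(\frac12,\frac1{r_0}\Big)+(1-t)\Big(\frac1{p_1},0\Big).$$
Now (2), (8) and (11) give (7).

This proves Theorem 1 for $r'<p<r$, and with it both main theorems of [7]. ∎

## 6. The remaining exponents

Fix $2<r<\infty$. We show that
$$[w_QK_{L_Q}]_{p,r}\lesssim Q^\varepsilon\qquad(2\le p<\infty). \tag{12}$$
Interpolating between (8) and (12), with the variation exponent fixed at $r$, then gives (7) for every $2\le p<\infty$. This will complete the proof of Theorem 1.

In this section $Q\ge2$ and $H=Q^C$, where the integer $C=C(r)\ge2$ is so large that $H^{1/r}Q^{1/2}\le H^{1/2}$. Note that $4\mid H$. The next lemma says that functions with different periods are almost orthogonal in variation norm.

**Lemma 9.** *Let $2<s<r$. For each $d\le Q$ let $F_d$ be a trigonometric polynomial with period $1/d$, and put $A_d=\|F_d\|_{V^s}+H^{1/2}\|F_d\|_{L^2}$. Then*
$$\Big\|\sum_{d\le Q}F_d\Big\|_{V^r}^2\lesssim H^{\varepsilon+1-2/s}\sum_{d\le Q}A_d^2 .$$

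*Proof.* Put $F=\sum_dF_d$ and $u_d(\lambda)=\|F_d\|_{s,[\lambda-2/H,\lambda+2/H]}$. The function $u_d$ has period $1/d$. By Lemma 2(b), $\sum_{j=1}^{H/4}u_d(\lambda+4j/H)^s\lesssim A_d^s$. Integrating in $\lambda$ gives
$$\|u_d\|_{L^2}\le\|u_d\|_{L^s}\lesssim H^{-1/s}A_d.$$

Let $\kappa(t)=\sum_{|n|<H}(1-|n|/H)e(nt)$ be the Fejér kernel. It is nonnegative and has mass $\gtrsim1$ on $[-1/H,1/H]$. Put $U=\kappa*\sum_du_d$ and $U_0=\int_0^1U$.

If $\lambda\in J\in\mathcal J_H$ and $|t|\le1/H$, then $\|F\|_{r,J}\le\sum_du_d(\lambda-t)$. Hence
$$\|F\|_{r,J}\lesssim\min_JU\le U_0+\min_J|U-U_0|.$$
By Lemma 2(a),
$$\|F\|_{V^r}\lesssim H^{1/r}U_0+H^{1/2}\|U-U_0\|_{L^2}.$$

Cauchy–Schwarz gives $U_0^2\le Q\sum_d\|u_d\|_{L^2}^2$. The Fourier coefficient $\widehat{u_d}(n)$ vanishes unless $d\mid n$, so
$$\|U-U_0\|_{L^2}^2\le\sum_{0<|n|<H}\tau(|n|)\sum_d|\widehat{u_d}(n)|^2\lesssim H^\varepsilon\sum_d\|u_d\|_{L^2}^2 .$$
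By the choice of $H$, it follows that $\|F\|_{V^r}^2\lesssim H^{1+\varepsilon}\sum_d\|u_d\|_{L^2}^2$, which proves the lemma. ∎

*Proof of (12).* Write $L=L_Q$, and take $Q$ so large that $L\ge H$. By (9), $T_{w_QK_L}f(x,\cdot)$ is the sum of the functions $F_d=\beta_dT_{K^{(d)}}f(x,\cdot)$, and $F_d$ has period $1/d$.

Lemma 2(a) gives $\|P(d\,\cdot)\|_{V^s}\lesssim d^{1/s}\|P\|_{V^s}$ for every trigonometric polynomial $P$. So (10) and Lemma 3 give $[K^{(d)}]_{p,s}\lesssim d^{1/2}\log(2+L)$. Also $H\|K^{(d)}\|_{\ell^2}^2\lesssim Hd/L\le d$. Together with (5), this shows that the quantities $A_d=A_d(x)$ of Lemma 9 satisfy
$$\|A_d\|_{\ell^p}\lesssim|\beta_d|\,d^{1/2}\log(2+L)\,\|f\|_{\ell^p}\lesssim Q^\varepsilon d^{-1/2}\|f\|_{\ell^p}.$$
By Lemma 9 and Minkowski's inequality in $\ell^{p/2}$,
$$[w_QK_L]_{p,r}^2\lesssim H^{\varepsilon+1-2/s}\,Q^{2\varepsilon}\sum_{d\le Q}\frac1d .$$
Since $H=Q^C$ with $C$ independent of $s$ and $\varepsilon$, taking $s$ close to $2$ proves (12). ∎

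## References

1. A. Benedek and R. Panzone, *The spaces $L^p$, with mixed norm*, Duke Math. J. 28 (1961).
2. T. F. Bloom and J. Maynard, *A new upper bound for sets with no square differences*, Compos. Math. 158 (2022).
3. J. Bourgain, *Pointwise ergodic theorems for arithmetic sets*, Publ. Math. IHÉS 69 (1989).
4. L. Cladek, K. Henriot, B. Krause, I. Łaba and M. Pramanik, *A discrete Carleson theorem along the primes with a restricted supremum*, Math. Z. 289 (2018).
5. J. Fornal, A. Fragkos, B. Krause, M. Lacey, H. Mousavi and Y.-C. Sun, *The Wiener Wintner theorem along the primes*, arXiv:2601.10459.
6. A. Fragkos, B. Krause, M. Lacey, N. Miheisi and Y.-C. Sun, *The bilinear Hilbert transform along the primes*, arXiv:2611.19335.
7. A. Fragkos, B. Krause, N. Miheisi and Y.-C. Sun, *A variation norm Carleson theorem along the primes*, arXiv:2607.05560.
8. A. D. Ionescu and S. Wainger, *$L^p$ boundedness of discrete singular Radon transforms*, J. Amer. Math. Soc. 19 (2006).
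9. J. Leng, *Improved quadratic Gowers uniformity for the Möbius function*, arXiv:2212.09635.
10. H. L. Montgomery, *The analytic principle of the large sieve*, Bull. Amer. Math. Soc. 84 (1978).
11. F. Nazarov, R. Oberlin and C. Thiele, *A Calderón–Zygmund decomposition for multiple frequencies and an application to an extension of a lemma of Bourgain*, Math. Res. Lett. 17 (2010).
12. R. Oberlin, A. Seeger, T. Tao, C. Thiele and J. Wright, *A variation norm Carleson theorem*, J. Eur. Math. Soc. 14 (2012).
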